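\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\newcommand{\ext}{\operatorname{ext}}

\begin{document}

\title{On the independent set sequence of a random tree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basit and Galvin proved, with the help of a computer, that the independent set sequence of the uniformly random labelled tree on $n$ vertices asymptotically almost surely increases up to $0.280n$ and decreases from $0.347n$ on. We give a short elementary proof that can be checked by hand. One application of Markov's inequality bounds the probability that the $k$th step of the sequence goes the wrong way. The exponent in this bound is an explicit function of $k/n$, and it has to be evaluated at only two points.
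\end{abstract}

\section{Introduction}

A finite sequence is called {\em unimodal} if it weakly increases up to some term and weakly decreases from that term on. For a graph $G$, write $i_k=i_k(G)$ for the number of independent sets with $k$ vertices; the numbers $i_0,i_1,\ldots$ form the {\em independent set sequence} of $G$. Alavi, Malde, Schwenk and Erd\H{o}s \cite{AMSE} found that for general graphs this sequence can rise and fall in any pattern, and they raised the following question.

\begin{question} \label{q-tree}
Must the independent set sequence be unimodal when $G$ is a tree, or a forest?
\end{question}

For a long time the general results dealt only with the two ends of the sequence. For instance, Levit and Mandrescu \cite{LM} showed that for a forest the final third of the non-zero terms is weakly decreasing. In 2026 Fang, Lu, Nevo, Yao and Zheng \cite{FLNYZ} answered Question \ref{q-tree} affirmatively for all sufficiently large forests, by way of a central limit theorem for the hard-core model. Computer-assisted proofs for all forests have since been announced by Zhang and Li and by Li, Vallier and Zhang; see \cite{LVZ}.

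Unimodality does not say where the sequence turns, and this depends on the tree. Among trees on $n$ vertices, the path has its peak near $0.276n$ and the star has its peak near $0.5n$. Our subject is the typical tree. Let ${\bf T}$ be uniform among the $n^{n-2}$ trees on $[n]=\{1,\ldots,n\}$, and put $X_k=i_k({\bf T})$. We write a.a.s.\ for ``with probability tending to $1$ as $n\to\infty$''. Heilman \cite{Heilman1} proved that a.a.s.\ $(X_k)$ increases up to $0.265n$. The main result of Basit and Galvin \cite{BG} is that a.a.s.\ it weakly increases up to $0.280n$ and weakly decreases from $0.347n$ on. The purpose of this note is to give a short proof of their result, in the following form.

\begin{thm} \label{thm-main}
With probability at least $1-5n^6e^{-n/10000}$, and so a.a.s., we have both
$$
X_k\leq X_{k+1}\ \mbox{ for all } k\leq 0.2808n
\qquad\mbox{and}\qquad
X_k\geq X_{k+1}\ \mbox{ for all } k\geq 0.3468n.
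$$
\end{thm}

(The proof is in Section \ref{sec-main}.) The independence number of ${\bf T}$ is a.a.s.\ $(\rho+o(1))n$, where $\rho e^\rho=1$ and $\rho\approx 0.5671$ \cite{Pittel}. So the two ranges cover the first $49.5\%$ and the last $38.8\%$ of the non-zero terms, the proportions quoted in \cite{BG}. We carry a fourth decimal place only to cover these proportions and any rounding of indices; the constants are essentially those of \cite{BG}.

We keep the starting point of Basit and Galvin: count the extensions of independent sets, take a first moment, and compare with the path. They go on to find the expected number of independent $k$-sets with exactly $t$ extensions, using the Matrix Tree Theorem and inclusion-exclusion. They rewrite the resulting alternating sum with Stirling numbers, estimate it by a saddle-point theorem of Good, and check the outcome by computer over a two-dimensional grid in $(k/n,t/n)$, of mesh as fine as $1/7500$. Small and large $k$ are treated by separate arguments, which rely on the concentration of the independence number.

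None of these steps is needed here. We give an independent set with $t$ extensions the weight $y^t$, and bound the expected total weight by counting functions $[n]\to[n]$ instead of trees. For the right choice of $y$, the binomial coefficient in this bound cancels exactly against the one that comes from the path. What remains is an explicit function of $k/n$ that is monotone on each of the two ranges. Apart from Cayley's formula and elementary inequalities, the proof uses no outside result.

Two further ideas should be credited. Heilman \cite{Heilman1,Heilman2} was already passing from random trees to random functions, in order to get Chernoff-type bounds for the neighborhood of an independent set; he used a bijection, where a crude injection is enough for us. Also, the generating function in Section \ref{sec-derive} is a weighted relative of the one to which Good's theorem is applied in \cite{BG}.

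\medskip

The same first moment gives a quick proof of a bound on the independent domination number of ${\bf T}$, which is stated in \cite{BG} with the details omitted.

\begin{thm} \label{thm-dom}
A.a.s.\ every maximal (by inclusion) independent set of ${\bf T}$ has more than $0.307n$ vertices.
\end{thm}

(The proof is in Section \ref{sec-dom}.)

\section{Proofs} \label{sec-proofs}

\subsection{Proof of Theorem \ref{thm-main}} \label{sec-main}

Let ${\mathcal I}_k$ be the family of independent $k$-sets of ${\bf T}$. For $I\in{\mathcal I}_k$, let $\ext(I)$ be the number of vertices that {\em extend} $I$, meaning that they lie outside $I$ and have no neighbor in $I$. Counting the pairs $I\subset J$ with $I\in{\mathcal I}_k$ and $J\in{\mathcal I}_{k+1}$ gives
\begin{equation} \label{eq-count}
\sum_{I\in{\mathcal I}_k}\ext(I)=(k+1)X_{k+1}.
\end{equation}
Since $\ext(I)\leq n-k$, this shows that $X_{k+1}\leq X_k$ whenever $k\geq n/2$. Also $X_0\leq X_1$. So only $1\leq k<n/2$ needs attention.

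Logarithms are natural. For $0\leq k<n$ and a parameter $z>0$, we write
$$
m=n-k,\qquad \kappa=\frac kn,\qquad w=\frac{e^z}{1-\kappa}-1,\qquad \varphi_z(\kappa)=(1-2\kappa)\log w-\kappa\log(ez).
$$
Note that $w\geq z$. For $y>0$ put $W_k(y)=\sum_{I\in{\mathcal I}_k}y^{\ext(I)}$. The only estimate that we need about the random tree is that, for all $y,z>0$,
\begin{equation} \label{eq-moment}
E\big(W_k(y)\big)\leq 3n^3(ez)^{-k}(y+w)^m.
\end{equation}
Section \ref{sec-key} turns (\ref{eq-moment}) into a bound on the probability of a wrong step, Section \ref{sec-analysis} evaluates that bound, and Section \ref{sec-derive} proves (\ref{eq-moment}).

\subsubsection{Key claim} \label{sec-key}

We begin with a slightly weakened form of Wingard's observation \cite{Wingard} that among trees the path has the fewest independent sets of each size.

\begin{claim} \label{clm-path}
If $F$ is a forest on $n$ vertices and $0\leq k\leq n$, then $i_k(F)\geq\binom{n-k}{k}$.
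\end{claim}

\noindent {\bf Proof}: We use induction on $n$. There is nothing to prove unless $1\leq k\leq n/2$. Take a vertex $v$ of degree at most $1$. Let $u$ be its neighbor, or any other vertex if $v$ is isolated. Then
$$
i_k(F)\geq i_k(F-v)+i_{k-1}(F-u-v)\geq\binom{n-k-1}{k}+\binom{n-k-1}{k-1}=\binom{n-k}{k}.
$$
\qed

\begin{claim} \label{clm-key}
Let $1\leq k<n/2$ and $z\geq 0.3$, and set $y=kw/(n-2k)$. If $y<1$, then the event $X_{k+1}<X_k$ has probability at most $10n^5e^{n\varphi_z(\kappa)}$. If $y>1$, then the same bound holds for the event $X_{k+1}>X_k$.
\end{claim}

\noindent {\bf Proof}: Claim \ref{clm-path} gives $X_k\geq\binom mk>0$. By (\ref{eq-count}), the average of $\ext(I)$ over ${\mathcal I}_k$ is $a=(k+1)X_{k+1}/X_k$. In both cases the event in question forces $y^a\geq y^{k+1}$. Since $t\mapsto y^t$ is convex, it therefore forces
\begin{equation} \label{eq-large}
W_k(y)\geq X_k\,y^a\geq\binom mk y^{k+1}.
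\end{equation}

Now consider the terms $\binom mj y^jw^{m-j}$ in the expansion of $(y+w)^m$. As $y/w=k/(m-k)$, the ratio of term $j+1$ to term $j$ is $\frac{m-j}{m-k}\cdot\frac{k}{j+1}$, which is greater than $1$ for $j<k$ and less than $1$ for $j\geq k$. So term $k$ is the largest of the $m+1\leq n$ terms, and
$$
(y+w)^m\leq n\binom mk y^kw^{n-2k}.
$$
By Markov's inequality and (\ref{eq-moment}), the probability of (\ref{eq-large}) is thus at most
$$
\frac{3n^3(ez)^{-k}(y+w)^m}{\binom mk y^{k+1}}\leq\frac{3n^4}{y}(ez)^{-k}w^{n-2k}=\frac{3n^4}{y}e^{n\varphi_z(\kappa)}.
$$
Finally, $y\geq w/n\geq 0.3/n$. \qed

\subsubsection{Analysis} \label{sec-analysis}

We use one value of $z$ for each of the two ranges. For fixed $z$, the quantity $w$ is an increasing function of $\kappa$.

\medskip

For $\kappa\leq 0.2808$ take $z=0.3$. Since $e^{0.3}<1.35$, we have $w<1.35/0.7192-1<0.8771$. Together with $k<n-2k$, this gives $y<1$. The functions $1-2\kappa$ and $-\log w$ are positive and decreasing on this range, and $\log(ez)<0$, so $\varphi_{0.3}$ is increasing. Using $\log 0.8771<-0.1311$ and $\log(0.3e)>-0.204$, we get
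$$
\varphi_{0.3}(\kappa)\leq\varphi_{0.3}(0.2808)<-0.4384\times 0.1311+0.2808\times 0.204<-10^{-4}.
$$

For $0.3468\leq\kappa<1/2$ take $z=0.8$. Now $w>2$ and $k>n-2k$, so $y>1$. The function $\varphi_{0.8}$ is decreasing on this range, because
$$
\varphi_{0.8}'(\kappa)=\frac{1-2\kappa}{1-\kappa}\cdot\frac{w+1}{w}-2\log w-\log(0.8e)<\frac32-2\log 2-\log(0.8e)<0.
$$
Since $e^{0.8}<2.2256$, at $\kappa=0.3468$ we have $w<2.2256/0.6532-1<2.4073$. Using $\log 2.4073<0.8786$ and $\log(0.8e)>0.7768$, we get
$$
\varphi_{0.8}(\kappa)\leq\varphi_{0.8}(0.3468)<0.3064\times 0.8786-0.3468\times 0.7768<-10^{-4}.
$$

By Claim \ref{clm-key}, each inequality of Theorem \ref{thm-main} with $1\leq k<n/2$ fails with probability at most $10n^5e^{-n/10000}$. There are fewer than $n/2$ of these inequalities, so a union bound gives the theorem.

\subsubsection{Deriving (\ref{eq-moment})} \label{sec-derive}

Fix a $k$-set $K\subset[n]$, its complement $R$ (of size $m$), and a vertex $r\in R$. Given a tree on $[n]$ in which $K$ is independent, define $f:[n]\to[n]$ by letting $f(r)=r$, and letting $f(v)$ be the neighbor of $v$ on the path to $r$ for $v\neq r$. The function $f$ determines the tree and satisfies $f(K)\subseteq R$. A vertex $v\in R$ extends $K$ exactly when
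\begin{equation} \label{eq-free}
v\notin f(K)\quad\mbox{and}\quad f(v)\notin K.
\end{equation}
Hence the sum of $y^{\ext(K)}$ over these trees is at most the total weight $S$ of {\em all} functions $f:[n]\to[n]$ with $f(K)\subseteq R$, where $f$ receives a factor $y$ for each $v\in R$ satisfying (\ref{eq-free}).

To compute $S$, first choose $f$ on $K$. There are $k!/\prod_{v\in R}j_v!$ choices in which each $v\in R$ has $j_v$ preimages in $K$. Then choose $f(v)$ separately for each $v\in R$. The options for $f(v)$ have total weight $n$ if $j_v\geq1$, and total weight $k+my$ if $j_v=0$. Writing $[x^k]$ for the coefficient of $x^k$, we obtain
$$
S=k!\,[x^k]\big(k+my+n(e^x-1)\big)^m\leq\frac{k!}{z^k}\big(k+my+n(e^z-1)\big)^m=\frac{k!}{z^k}\,m^m(y+w)^m,
$$
where the inequality holds because the power series has non-negative coefficients. There are $\binom nk$ choices for $K$, and $n^{n-2}$ trees, so
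$$
E\big(W_k(y)\big)\leq\binom nk\frac{S}{n^{n-2}}\leq n^2\cdot\frac{n!}{n^n}\cdot\frac{m^m}{m!}\cdot z^{-k}(y+w)^m.
$$
The standard bounds $n!/n^n\leq 3ne^{-n}$ and $m^m/m!\leq e^m$ now give (\ref{eq-moment}), and this completes the proof of Theorem \ref{thm-main}. \qed

\subsection{Proof of Theorem \ref{thm-dom}} \label{sec-dom}

An independent set $I$ is maximal exactly when $\ext(I)=0$. Letting $y\to0$ in (\ref{eq-moment}), we see that the expected number of maximal independent $k$-sets is at most $3n^3e^{n\psi(\kappa)}$, where $\psi(\kappa)=(1-\kappa)\log w-\kappa\log(ez)$. Take $z=0.2$. For $\kappa\leq0.307$ we have $w<0.7625$, and $\psi$ is increasing for the same reason as $\varphi_{0.3}$ was. Using $\log 0.7625<-0.271$ and $\log(0.2e)>-0.61$, we get
$$
\psi(\kappa)\leq\psi(0.307)<-0.693\times0.271+0.307\times0.61<-10^{-4}.
$$
Summing over $k\leq 0.307n$ and applying Markov's inequality finishes the proof. \qed

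\end{document}
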